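\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Locally sparse graphs in pseudo-random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How jumbled must a graph of density $p$ be before it contains a fixed graph $H$? Conlon, Fox, and Zhao proved that jumbledness $o(p^{d_2(H)+3}n)$ suffices, where $d_2(H)$ is the $2$-degeneracy. They predicted that, for partite embeddings, this exponent is correct up to an additive constant. We show that the prediction fails for almost every regular graph of large degree $\Delta$. Such a graph has $d_2(H)=(1-o(1))\Delta$, whereas we prove a counting lemma with exponent $(1/2+o(1))\Delta$ for every locally sparse graph of maximum degree $\Delta$, and in particular for every $K_{s,s}$-free graph. For a class of $d$-degenerate graphs we obtain the best possible exponent, $(d+1)/2$. The same exponents follow for the sparse Tur\'an theorem, the sparse removal lemma, and point configurations over finite fields.
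\end{abstract}

\section{Introduction}
This paper concerns the amount of pseudo-randomness needed to find a fixed graph in a sparse graph. We first fix the setting.

\begin{definition}
Let $0<p\le 1$. A bipartite graph $\Gamma$ between $X$ and $Y$ is $(p,\beta)$-jumbled if
\[\big|e_\Gamma(X',Y')-p|X'||Y'|\big|\le \beta\sqrt{|X'||Y'|}\qquad\text{for all }X'\subset X,\ Y'\subset Y.\]
For an ordinary graph we take $X=Y=V(\Gamma)$. A subgraph $G\subset\Gamma$ is $(\alpha,\epsilon)$-regular if
\[\big|e_G(X',Y')-\alpha p|X'||Y'|\big|\le \epsilon p|X||Y|\qquad\text{for all }X'\subset X,\ Y'\subset Y.\]
\end{definition}

An \emph{$H$-system} consists of disjoint non-empty finite sets $X_v$, $v\in V(H)$, and bipartite graphs $G_{uv}\subset \Gamma_{uv}$ between $X_u$ and $X_v$ for each edge $uv$ of $H$. A \emph{copy} of $H$ is a choice of points $x_v\in X_v$ with $x_ux_v\in G_{uv}$ for every edge $uv$.

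\begin{definition}\label{def:exp}
A number $k\ge1$ is a counting exponent for $H$ if for every $\theta>0$ there is $c>0$ such that the following holds for all $p$. If each $\Gamma_{uv}$ in an $H$-system is $(p,cp^k\sqrt{|X_u||X_v|})$-jumbled and each $G_e$ is $(\alpha_e,c)$-regular, with $\alpha_e\in[0,1]$, then the number of copies of $H$ is at least
\[\Big(\prod_{e\in E(H)}\alpha_e-\theta\Big)p^{e(H)}\prod_{v\in V(H)}|X_v|.\]
We write $k(H)$ for the infimum of the counting exponents.
\end{definition}

The \emph{$2$-degeneracy} $d_2(H)$ is the least $d$ for which the vertices can be ordered as $v_1,v_2,\dots$ so that, for every edge $v_iv_j$ with $i<j$, at most $2d$ edges join $\{v_i,v_j\}$ to $\{v_1,\dots,v_{i-1}\}$. Conlon, Fox, and Zhao \cite{CFZ} proved that $d_2(H)+3$ is always a counting exponent, and observed that this is sharp up to a constant factor. In their concluding remarks they put forward the belief that, when each vertex of $H$ has its own part as above, their exponent is sharp up to an additive constant.

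\begin{question}[Conlon--Fox--Zhao]\label{qs}
Is $k(H)=d_2(H)+O(1)$ for all graphs $H$?
\end{question}

The question is best understood for a $\Delta$-regular graph $H$. A theorem of Alon \cite[Theorem 4.10]{KS} counts copies of $H$ in an $(n,d,\lambda)$-graph with the exponent $\Delta$. This cannot be improved for $K_3$, by a construction of Alon \cite{Alon}, or for $K_4$, by a recent construction of Han, Ihringer, and Van Maldeghem \cite{HIV}. For triangle-free $H$, Kohayakawa, R\"odl, Schacht, Sissokho, and Skokan \cite{KRSSS} proved a Tur\'an theorem with the exponent $\Delta+1/2$. The results of \cite{CFZ} were later refined by Allen, B\"ottcher, Skokan, and Stein \cite{ABSS}, and by Liu, Mubayi, and Munh\'a Correia \cite{LMM}, who saved an additive constant for the Petersen graph, among others. See \cite{Conlon} for a recent survey of the area.

In the usual embedding argument, the last edge has to be found between two sets that are each a common neighborhood of about $\Delta$ vertices. Jumbledness guarantees an edge between arbitrary sets of this size only when the exponent is about $\Delta$. To our knowledge, no exponent below $(1-o(1))\Delta$ was known for a typical $\Delta$-regular graph, even for finding one copy in $\Gamma$ itself. We give two theorems that pass this barrier.

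\begin{theorem}\label{thm1}
Let $d\ge7$. Suppose that $H$ has an acyclic orientation with in-degrees at most $d$ and with at most one directed path between any two vertices. Then $(d+1)/2$ is a counting exponent for $H$. No smaller number is a counting exponent for all such $H$.
\end{theorem}

If $H$ has maximum degree $\Delta\ge7$ and girth greater than $2\Delta$, we may orient it along a proper $(\Delta+1)$-coloring and obtain $k(H)\le(\Delta+1)/2$. Our main theorem replaces large girth by a much weaker condition, and its proof needs a different argument.

\begin{theorem}\label{thm2}
For every $\epsilon>0$ there are $\delta>0$ and $\Delta_0$ such that the following holds for $\Delta\ge\Delta_0$. Let $H$ have maximum degree at most $\Delta$, and suppose that for each edge $uv$ the set $N(u)\cup N(v)$ spans at most $\delta\Delta^2/\log\Delta$ edges. Then $(1/2+\epsilon)\Delta$ is a counting exponent for $H$.
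\end{theorem}

By the K\H{o}v\'ari--S\'os--Tur\'an theorem, $2\Delta$ vertices of a $K_{s,s}$-free graph span $O_s(\Delta^{2-1/s})$ edges. So the theorem covers all $K_{s,s}$-free graphs once $\Delta$ is large in terms of $s$ and $\epsilon$. It answers Question \ref{qs} in the negative.

\begin{corollary}\label{cor}
Let $\epsilon>0$ and let $\Delta$ be sufficiently large. As the number of vertices tends to infinity, almost every $\Delta$-regular graph $H$ satisfies
\[k(H)\le(1/2+\epsilon)\Delta\qquad\text{and}\qquad d_2(H)\ge\Delta-18\sqrt\Delta-2.\]
\end{corollary}

Some local hypothesis is needed in Theorem \ref{thm2}, since $k(K_{\Delta+1})\ge\Delta$ (Remark \ref{rem:clique}). For an optimally jumbled graph, with $\beta=O(\sqrt{pn})$, the theorem lowers the required density from $n^{-(1/2+o(1))/\Delta}$ to $n^{-(1-o(1))/\Delta}$. Kohayakawa, R\"odl, and Sissokho \cite{KRS} reached the latter density for triangle-free $H$, but they assumed an upper bound on the common neighborhood of every set of up to $\Delta$ vertices. Jumbledness gives no such bound.

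Our argument has steps in common with the method by which Pham, Senger, Tait, and Thu-Huyen \cite{PSTT} bound the VC-dimension of pseudo-random graphs. They work below the range of Alon's theorem by discarding vertices of large degree, counting configurations built on a $4$-cycle with a weighted mixing lemma, and gluing configurations by Cauchy--Schwarz. We discard vertices as they do, and use similar counting and gluing steps, to show that pseudo-randomness survives a round of embedding. When both sides of a pair are cut down to common neighborhoods of $\ell$ new vertices, one expects its excess of $4$-cycles to grow by a factor $p^{-\ell}$ for each side. Proposition \ref{prop:key} shows that, for independently chosen vertices, this factor is paid only once.

Tracking candidate sets and the pseudo-randomness they inherit is a standard strategy \cite{CFZ,ABSS}. We also use two familiar devices: splitting a locally sparse graph by the local lemma, as in \cite{AKS}, and the independence enjoyed by a greedy algorithm of bounded depth on a graph of large girth, as in \cite{LW}.

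\subsection{Applications}
A counting exponent can be combined with the sparse regularity lemma in the usual way. In both statements below, $k$ may be taken from Theorem \ref{thm1} or Theorem \ref{thm2}.

\begin{theorem}\label{app1}
Let $k$ be a counting exponent for a graph $H$ with at least one edge. For every $\epsilon>0$ there are $c,\delta>0$ such that the following hold for every subgraph $G$ of a $(p,cp^kn)$-jumbled graph $\Gamma$ on $n$ vertices.
\begin{enumerate}
\item If $e(G)\ge\big(1-\frac1{\chi(H)-1}+\epsilon\big)e(\Gamma)$, then $G$ contains $H$.
\item If $G$ has at most $\delta p^{e(H)}n^{v(H)}$ copies of $H$, then it can be made $H$-free by deleting at most $\epsilon pn^2$ edges.
\end{enumerate}
\end{theorem}

These were proved in \cite{CFZ} with $k=d_2(H)+3$. For almost all regular graphs of large degree, the exponent is now asymptotically halved.

Next let $q$ be an odd prime power. For $x,y\in\F_q^t$, let $P(x,y)$ be either $\sum_i(x_i-y_i)^2$ or $\sum_ix_iy_i$.

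\begin{theorem}\label{app2}
Let $k$ be a counting exponent for $H$. There is $C=C(H,k)$ such that, for any non-zero values $r_e\in\F_q$, $e\in E(H)$, every $U\subset\F_q^t$ with $|U|\ge Cq^{\frac{t-1}2+k}$ contains distinct points $x_v$ with $P(x_u,x_v)=r_{uv}$ for all edges $uv$.
\end{theorem}

For distances, Iosevich and Parshall \cite{IP} obtained the exponent $\frac{t-1}2+\Delta$ for all graphs of maximum degree $\Delta$, which is non-trivial for $t\ge2\Delta$. For locally sparse graphs, our bound is non-trivial as soon as $t\ge(1+o(1))\Delta$.

\subsection{Open questions}
We do not determine $k(H)$ for a typical $\Delta$-regular graph. Random graphs give $k(H)\ge(\Delta+2)/4$, so a factor of two remains. Below the exponent $\Delta/2$, most $\Delta$-tuples may have no common neighbor, and a random greedy embedding cannot be expected to finish.

We also do not know whether the factor $\log\Delta$ in Theorem \ref{thm2} can be removed, or whether the maximum degree can be replaced by the degeneracy.

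\subsection{Structure}
Section \ref{tools} sets up notation and quotes the results we use. Section \ref{configs} contains the counting estimates. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{proof1} and \ref{proof2}, and their consequences in Section \ref{apps}. We write $f\ll g$ for $f=O(g)$. Implied constants may depend on $H$ and on other fixed parameters, but never on $p$ or on the sizes of the sets.

\section{Tools}\label{tools}
Every finite set carries its uniform probability measure $\mu$. A function $f\colon X\times Y\to\mathbb{R}$ is also regarded as an operator from $L^2(Y)$ to $L^2(X)$. Put
\[C(f)=\E_{x,x'\in X}\E_{y,y'\in Y}f(x,y)f(x,y')f(x',y)f(x',y').\]
This is the sum of the fourth powers of the singular values of $f$, which gives the following facts.

\begin{lemma}\label{lem:norm}
The operator norm of $f$ is at most $C(f)^{1/4}$, and composing $f$ with operators of norm at most $1$ does not increase $C(f)$. In particular, for non-negative functions $\phi$ on $X$ and $\psi$ on $Y$,
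\begin{equation}\label{eq:weights}
0\le \E\,\phi(x)\phi(x')\psi(y)\psi(y')f(x,y)f(x,y')f(x',y)f(x',y')\le\|\phi\|_\infty^2\|\psi\|_\infty^2C(f),
\end{equation}
and for non-empty $X'\subset X$ and $Y'\subset Y$,
\begin{equation}\label{eq:restrict}
C(f|_{X'\times Y'})=\frac{C(1_{X'}f1_{Y'})}{\mu(X')^2\mu(Y')^2}\le\frac{C(f)}{\mu(X')^2\mu(Y')^2}.
\end{equation}
\end{lemma}

For bipartite graphs $G\subset\Gamma$ between $X$ and $Y$, we write
\[g=p^{-1}1_G,\qquad \nu=p^{-1}1_\Gamma,\qquad h=\nu-1.\]
Note that $|h|\le p^{-1}$. We call $C(h)$ the \emph{excess} of $\Gamma$. We say that $\Gamma$ is \emph{$\eta$-mixing} if it is $(p,\eta p\sqrt{|X||Y|})$-jumbled, that is, if
\[|\langle1_{X'},h1_{Y'}\rangle|\le\eta\sqrt{\mu(X')\mu(Y')}\qquad\text{for all }X',Y'.\]
By Lemma \ref{lem:norm}, $\Gamma$ is always $C(h)^{1/4}$-mixing and $G$ is always $(\alpha,C(g-\alpha)^{1/4})$-regular.

\begin{lemma}\label{lem:mix}
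Let $\Gamma$ be $\eta$-mixing, where $0<\eta\le1$.
\begin{enumerate}
\item The points of $X$ with more than $2p|Y|$ neighbors have measure at most $\eta^2$.
\item The excess of $\Gamma$ is at most $4p^{-2}\eta^2\big(1+4\log\frac1{p\eta}\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z\subset Y$ and $f=h1_Z$. For $t>0$, mixing shows that each of the sets $\{f>t\}$ and $\{f<-t\}$ has measure at most $\eta^2/t^2$. Taking $Z=Y$ and $t=1$ gives the first claim. Since $|f|\le p^{-1}$, we also have
\[\|f\|_2^2\le\eta^2+\int_\eta^{1/p}\frac{4\eta^2}t\,dt=\eta^2\Big(1+4\log\frac1{p\eta}\Big).\]
Now $C(h)=\E_x\|h(p^{-1}1_{N(x)}-1_Y)\|_2^2$, and the triangle inequality gives the second claim.
\end{proof}

It is convenient to work with sequences. If $k$ is not a counting exponent, then for some $\theta$ there is a sequence of counterexamples with $c\to0$. Pass to a subsequence on which every $\alpha_e$ converges. The limits are positive, since otherwise the required bound is eventually trivial.

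Accordingly, from now on an $H$-system means a sequence of systems in which $G_e$ is $(\alpha_e,o(1))$-regular for \emph{fixed} $\alpha_e\in(0,1]$. The density $p$ may vary along the sequence, and ``with high probability'' means with probability $1-o(1)$.

For a graph $F$ with a homomorphism $\varphi\colon F\to H$, let
\[t(F)=\E\prod_{ab\in E(F)}g_{\varphi(a)\varphi(b)}(x_a,x_b),\qquad\alpha(F)=\prod_{ab\in E(F)}\alpha_{\varphi(a)\varphi(b)},\]
where the points $x_a\in X_{\varphi(a)}$ are independent. To show that $k$ is a counting exponent, it suffices to prove $t(H)\ge\alpha(H)-o(1)$ whenever every $\Gamma_e$ is $o(p^{k-1})$-mixing.

We use the following weak form of the two-sided counting lemma of Conlon, Fox, and Zhao. It will be applied only to graphs of small degree.

\begin{theorem}[{\cite[Theorem 1.12]{CFZ}}]\label{thm:cfz}
Let $F$ be a fixed graph of maximum degree at most $D$ with a homomorphism to $H$. If every $\Gamma_e$ is $o(p^{D+1})$-mixing, then $t(F)=\alpha(F)+o(1)$.
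\end{theorem}

For Theorem \ref{app1} we also need the sparse regularity lemma of Kohayakawa and R\"odl.

\begin{theorem}[{see \cite[Theorem 1.11]{CFZ}}]\label{thm:reg}
For all $\epsilon>0$ and $m_0$ there are $\eta>0$ and $M$ such that the following holds. Every subgraph of a $(p,\eta pn)$-jumbled graph on $n$ vertices has an equitable partition into $m$ parts, $m_0\le m\le M$, in which all but $\epsilon m^2$ pairs are $(\alpha,\epsilon)$-regular for some $\alpha\in[0,1]$ depending on the pair.
\end{theorem}

\section{Counting configurations}\label{configs}
We begin with the estimate behind Theorem \ref{thm1}. It counts copies of $K_{2,d}$ after the vertices of large degree have been removed.

\begin{proposition}\label{prop:star}
Let $d\ge7$, and consider an $H$-system in which every $\Gamma_e$ is $\eta$-mixing with $\eta=o(p^{(d-1)/2})$. Let $A\subset N(v)$ with $|A|\le d$. Let $X_v^\circ$ consist of the points of $X_v$ with at most $2p|X_a|$ $\Gamma$-neighbors in $X_a$ for every $a\in A$. For $z\in\prod_{a\in A}X_a$ and $x\in X_v$, put
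\[K(z,x)=1_{X_v^\circ}(x)\prod_{a\in A}\frac{g_{av}(z_a,x)}{\alpha_{av}}.\]
Then $\E_x|\E_zK(z,x)-1|=o(1)$ and $\E_z|\E_xK(z,x)-1|=o(1)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:mix}, $\mu(X_v^\circ)=1-o(1)$. By regularity, $\E_{z_a}g_{av}(z_a,x)=\alpha_{av}+o(1)$ with high probability over $x$. As $\E_zK$ is bounded, the first assertion follows. In particular $\E K=1+o(1)$, so for the second assertion it suffices to show that
\begin{equation}\label{eq:second}
\E_z(\E_xK)^2=\E_{x,x'}1_{X_v^\circ}(x)1_{X_v^\circ}(x')\prod_{a\in A}m_a(x,x')\le1+o(1),
\end{equation}
where $m_a(x,x')=\alpha_{av}^{-2}\E_{y\in X_a}g_{av}(y,x)g_{av}(y,x')$.

Theorem \ref{thm:cfz}, applied to a path with two edges and to $C_4$, gives $\E m_a=1+o(1)$ and $\E m_a^2=1+o(1)$. This is where $d\ge7$ is used. Hence $m_a\to1$ in probability. Moreover $m_a\ll M_a$, where $M_a(x,x')=\E_{y\in X_a}\nu_{av}(y,x)\nu_{av}(y,x')$. So the pairs with $\max_aM_a\le4$ contribute at most $1+o(1)$ to \eqref{eq:second}.

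Fix $x\in X_v^\circ$ and $t\ge4$. Let $Z$ be the $\Gamma$-neighborhood of $x$ in $X_a$, so that $\mu(Z)\le2p$, and let $Y=\{x':M_a(x,x')>t\}$. Then
\[pt\mu(Y)\le\langle1_Z,\nu_{av}1_Y\rangle\le2p\mu(Y)+\eta\sqrt{2p\mu(Y)}.\]
Thus $\mu(Y)\le8\eta^2/(pt^2)$. Since $M_a(x,x')\le2/p$, summing over dyadic $t$ gives
\[\E_{x'}M_a^d1_{M_a>4}\ll\eta^2p^{-(d-1)}=o(1).\]
Therefore the pairs with $\max_aM_a>4$ contribute $o(1)$.
\end{proof}

The next estimate is the main one. It bounds the excess between two common neighborhoods. The point is that the loss is governed by $\max(|A|,|B|)$ and not by $|A|+|B|$.

\begin{proposition}\label{prop:key}
Let $\ell\ge1$, and let $A,B$ be index sets of size at most $\ell$, not necessarily disjoint. Suppose we have bipartite graphs between $U$ and $V$, between $Z_a$ and $U$ for $a\in A$, and between $Z_a$ and $V$ for $a\in B$. Suppose that all of them have excess at most $\gamma\le p^{6\ell+4}$.

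Let $U^\circ$ be the set of points of $U$ with at most $2p|Z_a|$ neighbors in $Z_a$ for every $a\in A$. For $z\in\prod_{a\in A\cup B}Z_a$, let $U_z$ be the set of points of $U^\circ$ adjacent to all $z_a$ with $a\in A$. Define $V^\circ$ and $V_z$ in the same way using $B$, and put
\[Q(z)=p^{-2|A|-2|B|}\,C(1_{U_z}h1_{V_z}).\]
Then $\E_zQ(z)\ll_\ell p^{-\ell-12}\gamma$.
\end{proposition}
\begin{proof}
We use the letters $\nu,h$ for all the graphs involved. Let $w=(w_1,w_2,w_3,w_4)$ be uniform in $U^2\times V^2$. Let $\Omega_j$ be the event that $w_1,\dots,w_j$ lie in $U^\circ$ or $V^\circ$, as appropriate, and let $\Omega=\Omega_4$. Put
\[\pi(w)=h(w_1,w_3)h(w_1,w_4)h(w_2,w_3)h(w_2,w_4).\]
Let $I_a$ be $\{1,2\}$, $\{3,4\}$, or $\{1,2,3,4\}$ according as $a$ lies in $A\setminus B$, $B\setminus A$, or $A\cap B$. Each $j$ belongs to at most $\ell$ of the sets $I_a$. With $D_a(x)=\E_{y\in Z_a}\nu(y,x)$, define for $0\le j\le4$
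\[T_a^j=\E_{y\in Z_a}\prod_{i\in I_a,\,i\le j}\nu(y,w_i),\qquad P_a^j=\prod_{i\in I_a,\,i\le j}D_a(w_i),\qquad R_a^j=T_a^j-P_a^j.\]
We omit the superscript when $j=4$. Then $0\le P_a^j\le16$ on $\Omega_j$, and
\[\E_zQ(z)=\E_w1_\Omega\,\pi\prod_aT_a.\]

\emph{The size of $R_a^j$.} Put $f(y,x)=\nu(y,x)-D_a(x)$. This function has mean zero in $y$, so
\[R_a^j=\sum_{\substack{S\subset I_a\cap\{1,\dots,j\}\\|S|\ge2}}\delta_S\prod_{i\in I_a\setminus S,\,i\le j}D_a(w_i),\qquad\delta_S=\E_y\prod_{i\in S}f(y,w_i).\]
We have $\E_w\delta_S^2=\E_{y,y'}\prod_{i\in S}m_i(y,y')$, where $m_i(y,y')=\E_{w_i}f(y,w_i)f(y',w_i)$. Clearly $|m_i|\le p^{-2}$. Also $f$ is the composition of $h$ with the projection onto functions of mean zero, so $\E m_i^2=C(f)\le\gamma$. Apply Cauchy--Schwarz to two of the factors $m_i$ and bound the others pointwise. This gives $\E\delta_S^2\le p^{-4}\gamma$, and hence
\begin{equation}\label{eq:R}
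\E\,1_{\Omega_j}(R_a^j)^2\ll p^{-4}\gamma.
\end{equation}

\emph{Exceptional indices.} Call $j\in\{1,2,3,4\}$ exceptional if
\[T_a^j>17\max(1,T_a^{j-1})\]
for some $a$ with $j\in I_a$. Denote this event by $\mathcal{E}_j$; it depends only on $w_1,\dots,w_j$. On $\Omega_j\cap\mathcal{E}_j$ some $R_a^j$ exceeds $1$. So \eqref{eq:R} gives
\begin{equation}\label{eq:one}
\PP(\Omega_j\cap\mathcal{E}_j)\ll p^{-4}\gamma.
\end{equation}
Now fix $w_1,\dots,w_{j-1}$ arbitrarily. For $j\in I_a$ we have $T_a^j-T_a^{j-1}=\E_y\phi(y)h(y,w_j)$ for a fixed function $0\le\phi\le p^{-3}$. By Lemma \ref{lem:norm}, the mean square of this difference over $w_j$ is at most $p^{-6}\gamma^{1/2}$. Thus the conditional probability of $\mathcal{E}_j$ is $O(p^{-6}\gamma^{1/2})$. Together with \eqref{eq:one}, this yields
\begin{equation}\label{eq:two}
\PP(\Omega\cap\mathcal{E}_i\cap\mathcal{E}_j)\ll p^{-10}\gamma^{3/2}\qquad(i<j).
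\end{equation}
Passing from $j-1$ to $j$ changes at most $\ell$ of the numbers $T_a^{j-1}$, and multiplies each by at most $p^{-1}$. So if exactly $s$ indices are exceptional, then
\begin{equation}\label{eq:prod}
\prod_a\max(1,T_a)\ll p^{-s\ell}.
\end{equation}

\emph{The expansion.} Define $\rho=\rho(w)$ by
\[\prod_aT_a=\prod_aP_a+\sum_a(T_a-P_a)\prod_{b\ne a}P_b+\rho.\]
The function $1_\Omega\prod_aP_a$ has the form $\phi(w_1)\phi(w_2)\psi(w_3)\psi(w_4)$ with $0\le\phi,\psi\le2^\ell$. The function $1_\Omega T_a\prod_{b\ne a}P_b$ is an average, over $y\in Z_a$, of functions of the same form with $0\le\phi,\psi\le2^\ell p^{-1}$. By \eqref{eq:weights}, the terms other than $\rho$ therefore contribute $O(p^{-4}\gamma)$ to $\E Q$.

It remains to bound $\rho$ on $\Omega$. When we expand $\prod_a(P_a+R_a)$, the terms making up $\rho$ are those with at least two factors $R_a$. If no index is exceptional, then all $P_a$ and $R_a$ are bounded, and so $|\rho|\ll\sum_a|R_a|^2$. In general $|\rho|\ll\prod_a\max(1,T_a)$. Combining \eqref{eq:R}--\eqref{eq:prod}, we find
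\[\E1_\Omega|\rho|\ll p^{-4}\gamma+p^{-\ell-4}\gamma+p^{-4\ell-10}\gamma^{3/2}\ll p^{-\ell-8}\gamma,\]
because $\gamma^{1/2}\le p^{3\ell+2}$. Since $|\pi|\le p^{-4}$, the proposition follows.
\end{proof}

The vertices that we embed in one round will not be independent. The last lemma of this section deals with that.

Call an $H$-system \emph{$r$-good} if every $\Gamma_e$ has excess $o(p^r)$. For $S\subset V(H)$, let $\PP_S$ be the uniform distribution on copies $z_S$ of $H[S]$. For $b\notin S$, let $X_b(z_S)$ be the set of points of $X_b$ that are $G$-adjacent to all $z_a$ with $a\in N(b)\cap S$. Put
\[s_b(z_S)=p^{-|N(b)\cap S|}\mu(X_b(z_S)).\]

\begin{lemma}\label{lem:partial}
Let $\ell\ge4$, and suppose that every vertex of $H$ has at most $\ell$ neighbors in $T\subset V(H)$. In an $(8\ell+4)$-good system, the following hold for every $S\subset T$.
\begin{enumerate}
\item We have $t(H[S])=\alpha(H[S])+o(1)$.
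\item An event depending on $z_S$ that has probability $o(1)$ under $\PP_S$ also has probability $o(1)$ under $\PP_T$.
\item For $b\notin S$, we have $s_b(z_S)=\prod_{a\in N(b)\cap S}\alpha_{ab}+o(1)$ with high probability under $\PP_S$.
\item For an edge $uv$ disjoint from $S$, we have $C\big((g_{uv}-\alpha_{uv})|_{X_u(z_S)\times X_v(z_S)}\big)=o(1)$ with high probability under $\PP_S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every $\Gamma_e$ is $o(p^{2\ell+1})$-mixing, so Theorem \ref{thm:cfz} applies to graphs of maximum degree at most $2\ell$. This includes all the graphs used below, and it gives (1) at once.

For (2), let $g_S$ be the product of the functions $g_e$ over the edges of $H[S]$. Let $f(z_S)$ be the average, over $z_{T\setminus S}$, of the product over the other edges of $H[T]$. For an event $\mathcal{B}$ depending on $z_S$, Cauchy--Schwarz gives
\[t(H[T])\,\PP_T(\mathcal{B})=\E\,g_Sf1_{\mathcal{B}}\le\big(t(H[S])\,\PP_S(\mathcal{B})\big)^{1/2}\big(\E\,g_Sf^2\big)^{1/2}.\]
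Here $\E g_Sf^2=t(F)\ll1$, where $F$ consists of two copies of $H[T]$ glued along $H[S]$.

For (3), note that $\E g_Ss_b$ and $\E g_Ss_b^2$ are the densities of the graphs obtained from $H[S]$ by adding one and two copies of $b$. So under $\PP_S$ the variable $s_b$ has the stated mean and has variance $o(1)$.

For (4), add two copies of $u$ and two copies of $v$ to $H[S]$, each with its edges to $S$. For a subset $J$ of the four pairs joining a copy of $u$ to a copy of $v$, let $F_J$ be the graph obtained by also adding $J$. Then
\[\E\,g_Ss_u^2s_v^2\,C\big((g_{uv}-\alpha_{uv})|_{X_u(z_S)\times X_v(z_S)}\big)=\sum_J(-\alpha_{uv})^{4-|J|}t(F_J)=o(1),\]
because $\alpha(F_J)=\alpha(F_\emptyset)\alpha_{uv}^{|J|}$. The integrand, read as zero if either set is empty, is non-negative. Markov's inequality and (3) finish the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{proof1}
Consider an $H$-system in which every $\Gamma_e$ is $o(p^{(d-1)/2})$-mixing. For each vertex $v$, let $A_v$ be its set of in-neighbors and let $K_v$ be the corresponding function from Proposition \ref{prop:star}. Put $\sigma_v(z)=\E_xK_v(z,x)$.

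Go through the vertices in an order compatible with the orientation. Given $z=x_{A_v}$, choose $x_v\in X_v$ with density $K_v(z,\cdot)/\sigma_v(z)$, or uniformly if $\sigma_v(z)=0$. Each choice uses fresh randomness. Writing $\E^*$ for expectation in this process, we have
\begin{equation}\label{eq:greedy}
\frac{t(H)}{\alpha(H)}\ge\E\prod_vK_v(x_{A_v},x_v)=\E^*\prod_v\sigma_v(x_{A_v}).
\end{equation}

We claim that the law of each $x_v$ is within $o(1)$ of uniform in total variation. Assume this for the vertices before $v$. No vertex has directed paths, trivial or not, to two different members of $A_v$, since it would then have two directed paths to $v$. Hence the points $x_a$, $a\in A_v$, are independent, and the law of $x_{A_v}$ is within $o(1)$ of uniform.

For a given $z$, the density of $x_v$ is at $L^1$-distance $|\sigma_v(z)-1|$ from $K_v(z,\cdot)$. By Proposition \ref{prop:star}, the density of $x_v$ is therefore within $o(1)$ of $\E_zK_v(z,\cdot)$ in $L^1$, and thus within $o(1)$ of $1$. This proves the claim.

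As each $x_{A_v}$ is nearly uniform, the same proposition shows that with high probability every factor on the right of \eqref{eq:greedy} is $1+o(1)$. Hence $t(H)\ge\alpha(H)-o(1)$.

For sharpness we use the standard bound
\begin{equation}\label{eq:random}
k(H)\ge\frac12\Big(1+\frac{e(H)}{v(H)}\Big)\qquad\text{if }e(H)>v(H).
\end{equation}
To see it, take independent random bipartite graphs $G_e=\Gamma_e$ with parts of size $n$ and $p=\frac12n^{-v(H)/e(H)}$. With probability at least $1/2$ there is no copy of $H$. With high probability all the graphs are $(p,O(\sqrt{pn}))$-jumbled, and $\sqrt{pn}\ll p^{(1+e(H)/v(H))/2}n$.

Now take $m$ layers of $d$ vertices and join consecutive layers completely. Every finite graph has finite covering graphs of arbitrarily large girth, so let $H$ be a cover of this graph with girth greater than $2m$. Orient the edges from each layer to the next. The in-degrees are at most $d$, and two directed paths with the same ends would contain a cycle of length less than $2m$. Since $e(H)/v(H)=d(1-1/m)$, inequality \eqref{eq:random} gives $k(H)\ge(d+1)/2-d/(2m)$. Letting $m\to\infty$ completes the proof.\qed

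\section{Proof of Theorem \ref{thm2}}\label{proof2}
\subsection{Sketch of proof}
Short cycles destroy the independence used in Section \ref{proof1}. We therefore embed $H$ in rounds, and keep track of the excess between the sets of remaining candidates.

\textbf{Step 1:} We split $V(H)$ into about $\Delta/\ell$ classes, where $\ell$ has order $\log\Delta$. Every vertex has at most $\ell$ neighbors in each class. Within a class, the neighbors of an edge become an independent set after a few of them are removed.

\textbf{Step 2:} We embed the first class at random. Its degrees are at most $\ell$, so an excess of $p^{O(\ell)}$ is enough for this.

\textbf{Step 3:} For each remaining edge, we first expose the few removed neighbors. The other neighbors are then independent in a local model, where Proposition \ref{prop:key} applies. Lemma \ref{lem:partial}(2) carries the conclusion over to the actual embedding.

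\textbf{Step 4:} We repeat with the new candidate sets. Each round costs about $p^{-\ell}$, so an initial excess of $p^{(1+o(1))\Delta}$ is enough. The excess is roughly the square of the mixing parameter, which gives the exponent $\Delta/2$.

\subsection{Details}
Call $V(H)=V_1\cup\dots\cup V_L$ an \emph{$(\ell,\kappa)$-partition} if two conditions hold for every $i$. First, every vertex has at most $\ell$ neighbors in $V_i$. Second, for every edge $uv$, the graph induced on $(N(u)\cup N(v))\cap V_i$ has a vertex cover of size at most $\kappa$.

\begin{lemma}\label{lem:partition}
Let $0<\xi\le1$ and let $\Delta$ be large in terms of $\xi$. Suppose that $H$ satisfies the hypothesis of Theorem \ref{thm2} with $\delta=\xi^3/300$. Put $M=\lceil30\xi^{-2}\log\Delta\rceil$. Then $H$ has an $(\ell,\kappa)$-partition into $L$ classes, where
\[L=\lceil\Delta/M\rceil,\qquad\ell=\lfloor(1+\xi)M\rfloor,\qquad\kappa=2\lceil\xi M\rceil.\]
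\end{lemma}
\begin{proof}
Assign the vertices to classes independently and uniformly. By Chernoff's inequality, a given vertex has more than $\ell$ neighbors in a given class with probability at most $\exp(-\xi^2M/3)\le\Delta^{-10}$.

Let $j=\lceil\xi M\rceil$, and let $m$ be the number of edges spanned by $N(u)\cup N(v)$. The probability that a given class contains a matching of $j$ of these edges is at most
\[\binom mjL^{-2j}\le\Big(\frac{em}{jL^2}\Big)^j\le\Big(\frac{e\delta M}{\xi\log\Delta}\Big)^j\le e^{-j}\le\Delta^{-10}.\]
If there is no such matching, then a maximal matching gives a vertex cover of size at most $2j$.

Each bad event depends on at most $2\Delta$ vertices, and each vertex affects at most $(\Delta+\Delta^2)L\le2\Delta^3$ events. So by the Lov\'asz local lemma we can avoid all of them.
\end{proof}

\begin{proposition}\label{prop:rounds}
Suppose that $H$ has an $(\ell,\kappa)$-partition into $L$ classes, where $\ell\ge4$. If
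\[r\ge L(\ell+4\kappa+12)+8\ell+4,\]
then every $r$-good $H$-system satisfies $t(H)\ge\alpha(H)-o(1)$.
\end{proposition}
\begin{proof}
We use induction on $L$. For $L=0$ the graph has no vertices and $t(H)=1$. For $L\ge1$, put
\[H'=H-V_1,\qquad r'=r-\ell-4\kappa-12,\qquad\alpha_*=\alpha(H)/2.\]
Let $\gamma=o(p^r)$ be a positive upper bound for all the excesses, and choose $\omega\to\infty$ so slowly that $\omega\gamma=o(p^r)$. Let $z$ have law $\PP_{V_1}$. We will show that, with high probability, there are sets $X_u'\subset X_u(z)$ with $|X_u'|=(1-o(1))|X_u(z)|$ that form an $r'$-good $H'$-system with the same densities $\alpha_e$.

\emph{One edge at a time.} Fix an edge $uv$ of $H'$. Let $W=(N(u)\cup N(v))\cap V_1$, and let $S$ be a vertex cover of $H[W]$ with $|S|\le\kappa$. Put
\[A=N(u)\cap(W\setminus S),\qquad B=N(v)\cap(W\setminus S).\]
We first work under $\PP_W$. By parts (2) and (3) of Lemma \ref{lem:partial}, with high probability
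\begin{equation}\label{eq:cover}
\alpha_*\le s_b(z_S)\le2\qquad\text{for all }b\in A\cup B\cup\{u,v\}.
\end{equation}
Condition on such a $z_S$, and write $Y_b=X_b(z_S)$. These sets have measure at least $\alpha_*p^\kappa$. By \eqref{eq:restrict}, the restrictions of the graphs $\Gamma_e$ to them have excess at most
\[\gamma'=\alpha_*^{-4}p^{-4\kappa}\gamma=o(p^{8\ell+4}).\]

The set $A\cup B$ is independent in $H$. So, given $z_S$, the points $z_b$ with $b\in A\cup B$ are independent and uniform in the sets $Y_b$. Apply Proposition \ref{prop:key} to the graphs $\Gamma_e$, with $U=Y_u$, $V=Y_v$, and $Z_b=Y_b$. By Markov's inequality, with high probability
\begin{equation}\label{eq:Q}
Q(z)\le\omega p^{-\ell-12}\gamma'=o(p^{r'}).
\end{equation}
Let $R_{u,v}=U\setminus U^\circ$ and $R_{v,u}=V\setminus V^\circ$ be the sets discarded in this application. By Lemma \ref{lem:mix}, each has measure at most $\ell\sqrt{\gamma'}=o(p^\ell)$.

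The statements \eqref{eq:cover} and \eqref{eq:Q} depend only on $z_W$. By Lemma \ref{lem:partial}(2), they hold with high probability under $\PP_{V_1}$ too. As $H$ is fixed, we may assume them for all edges of $H'$ at once. We also assume the conclusions of parts (3) and (4) of that lemma for the set $V_1$. Call such a $z$ \emph{typical}.

\emph{The new system.} For typical $z$ and $u\in V(H')$, define
\[X_u'=X_u(z)\setminus\bigcup_{v\in N_{H'}(u)}R_{u,v}.\]
We have $\mu(X_u(z))\ge\alpha_*p^\ell$, and we have removed a set of measure $o(p^\ell)$. So $|X_u'|=(1-o(1))|X_u(z)|$, and
\begin{equation}\label{eq:size}
s_u':=p^{-|N(u)\cap V_1|}\mu(X_u')=\prod_{a\in N(u)\cap V_1}\alpha_{au}+o(1).
\end{equation}
By Lemma \ref{lem:partial}(4) and \eqref{eq:restrict}, the graph $G_{uv}$ is $(\alpha_{uv},o(1))$-regular between $X_u'$ and $X_v'$.

To bound the new excess, return to the notation for the edge $uv$. Since $G_e\subset\Gamma_e$, we have $X_u'\subset U_z$ and $X_v'\subset V_z$. By \eqref{eq:cover} and \eqref{eq:size},
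\[|X_u'|\ge\tfrac12\alpha_*p^{|A|}|U|,\qquad|X_v'|\ge\tfrac12\alpha_*p^{|B|}|V|.\]
Lemma \ref{lem:norm}, applied inside $U\times V$, now gives
\[C(h_{uv}|_{X_u'\times X_v'})\le(2/\alpha_*)^4Q(z)=o(p^{r'}).\]
Thus the new system is $r'$-good.

\emph{Conclusion.} Let $t_z(H')$ be the density of $H'$ in the new system. Apply the induction hypothesis to the sequence of typical $z$ that minimize $t_z(H')$. This gives $t_z(H')\ge\alpha(H')-o(1)$ uniformly over typical $z$. Every copy of $H'$ in the new system extends $z$ to a copy of $H$, so
\[t(H)\ge t(H[V_1])\;\E_{z\sim\PP_{V_1}}\Big[1_{z\text{ typical}}\;t_z(H')\prod_{u\in V(H')}s_u'\Big]\ge\alpha(H)-o(1),\]
by Lemma \ref{lem:partial}(1) and \eqref{eq:size}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume $\epsilon\le1$. Apply Lemma \ref{lem:partition} with $\xi=\epsilon/5$. For large $\Delta$,
\[L(\ell+4\kappa+12)+8\ell+4\le\Big(\frac\Delta M+1\Big)\big((1+9\xi)M+20\big)+16M+4\le(1+10\xi)\Delta-5.\]
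The right side equals $2k-5$, where $k=(1/2+\epsilon)\Delta$.

Consider an $H$-system in which every $\Gamma_e$ is $cp^{k-1}$-mixing, with $c\to0$. By Lemma \ref{lem:mix}, each excess is at most
\[4c^2p^{2k-4}\big(1+4\log(1/c)+4k\log(1/p)\big)=o(p^{2k-5}).\]
So the system is $(2k-5)$-good, and Proposition \ref{prop:rounds} gives $t(H)\ge\alpha(H)-o(1)$.
\end{proof}

\begin{remark}\label{rem:clique}
The standard parameters of polar spaces \cite{BVM} show that $k(K_t)\ge t-1$ for $t\ge3$. The collinearity graph of the elliptic quadric $Q^-(2t-1,q)$ has $n\sim q^{2t-2}$ vertices, density $p\sim1/q$, and non-trivial eigenvalues $O(q^{t-1})=O(p^{t-1}n)$. Every clique lies in one of $O(q^{t(t+1)/2-1})$ maximal singular subspaces, each with $O(q^{t-2})$ points. So there are only $O(q^{-1}p^{\binom t2}n^t)$ copies of $K_t$.
\end{remark}

\section{Proofs of Corollary \ref{cor} and Theorems \ref{app1} and \ref{app2}}\label{apps}
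\begin{proof}[Proof of Corollary \ref{cor}]
Almost every $\Delta$-regular graph is $K_{3,3}$-free, so Theorem \ref{thm2} gives the bound on $k(H)$. By Friedman's theorem \cite{Friedman}, almost every such graph also has all non-trivial eigenvalues at most $\lambda=3\sqrt\Delta$ in absolute value. We show that this forces $d_2(H)\ge\Delta-6\lambda-2$.

Let $N=v(H)$, take any ordering, and let $U$ consist of its last $\lceil3\lambda N/\Delta\rceil$ vertices. Put $b=\Delta|U|/N$, so that $3\lambda\le b\le3\lambda+1$. Writing $d_U(v)=|N(v)\cap U|$, the eigenvalue bound gives
\[e(U)\ge\tfrac12(b-\lambda)|U|\ge\lambda|U|,\qquad\sum_v(d_U(v)-b)^2\le\lambda^2|U|.\]
If $d_U(v)>2b$, then $d_U(v)\le2(d_U(v)-b)^2/b$. Such vertices therefore meet at most $2\lambda^2|U|/b<\lambda|U|$ edges of $H[U]$. So some edge of $H[U]$ has $d_U\le2b$ at both ends. Each end has at least $\Delta-2b$ neighbors outside $U$, and these precede both ends. Hence $d_2(H)\ge\Delta-2b\ge\Delta-6\lambda-2$.
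\end{proof}

\begin{proof}[Proof of Theorem \ref{app1}]
Choose $\xi>0$ small in terms of $\epsilon$. Let $c_0$ be given by Definition \ref{def:exp} with $\theta=\xi^{e(H)}/2$. Apply Theorem \ref{thm:reg} to $G$ with regularity parameter $\min\{\xi,c_0/(2v(H))^2\}$ and $m_0\ge1/\xi$. We take $c$ small in terms of all these constants. Jumbledness applied to a single vertex gives $n\ge1/c$, so $n$ is large. Each pair of the $m$ parts then carries at most $(1+\xi)p(n/m)^2$ edges of $\Gamma$, and so does each single part.

Let $R$ be the graph on the parts whose edges are the regular pairs with $\alpha\ge\xi$. Delete all edges of $G$ that do not lie over an edge of $R$. This removes $O(\xi pn^2)$ edges, with an absolute implied constant.

Suppose that there is a homomorphism from $H$ to $R$. Give each vertex of $H$ its own subset of the corresponding part, containing at least a $1/(2v(H))$ fraction of that part. These sets satisfy the hypotheses of Definition \ref{def:exp} with the constant $c_0$. So $G$ has more than $\delta p^{e(H)}n^{v(H)}$ copies of $H$, for some $\delta=\delta(H,k,\epsilon)>0$.

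In case (2), it follows that there is no such homomorphism, so the graph left after the deletion is $H$-free. In case (1), we have $e(\Gamma)\ge(1-c)pn^2/2$, and hence $e(R)>\big(1-\frac1{\chi(H)-1}\big)m^2/2$. By Tur\'an's theorem $R$ contains $K_{\chi(H)}$, so the homomorphism exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{app2}]
For $r\ne0$, the relation $P(x,y)=r$ on $\F_q^t$ is $(1/q,O(q^{(t-1)/2}))$-jumbled; see \cite{IR} for distances and \cite{HI} for dot products. Split $U$ into $v(H)$ nearly equal sets $X_v$, and let $G_{uv}=\Gamma_{uv}$ be the relation $P(x,y)=r_{uv}$ between $X_u$ and $X_v$. If $C$ is large, the hypotheses of Definition \ref{def:exp} hold with $p=1/q$, $\alpha_e=1$, and $\theta=1/2$. So there is a copy of $H$.
\end{proof}

\end{document}
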